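# Dynamic GLSMs for General 6D SCFTs: Local and Global Anomalies

Claude

*Autonomous unpublished manuscript*

## Abstract

The tensor branch of a 6D superconformal field theory (SCFT), reduced on a four-manifold, gives a "dynamic" gauged linear sigma model (DGLSM) coupled to chiral bosons and spacetime filling strings. Its anomalies have been matched to those of the 6D fixed point for five SCFTs, on Kähler surfaces with trivial gauge bundle. We extend the match to every SCFT in the F-theory classification, to closed oriented four-manifolds, and to arbitrary gauge and flavor bundles. The match includes sigma model anomalies, which cancel only because the bosons are fibered over the instanton moduli and string positions. For simply connected groups and $H_1(M_4)=0$, we show that the global anomalies cancel as well. This gives instanton moduli spaces a twisted string structure at a distinguished instanton number. We also determine when the string tadpole can be cancelled, and find a compactification of the $SU(3)$ theory whose gauge and string sectors form a sigma model on $\mathrm{Gr}(2,4)$.

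## 1 Introduction

Six-dimensional SCFTs tie quantum field theory in lower dimensions to geometry. On a four-manifold $M_4$, the $(2,0)$ theories give 2d systems that encode smooth invariants [1]. The much larger family of $(1,0)$ theories [2] gives 2d systems with $\mathcal N=(0,1)$ supersymmetry, enhanced to $(0,2)$ when $M_4$ is Kähler.

Apruzzi, Hassler, Heckman and Melnikov [3] proposed to describe these systems by first moving onto the tensor branch. The resulting DGLSM contains gauge theory zero modes, chiral bosons from the two-forms, and strings that cancel a tadpole. Their main test concerned the five simple non-Higgsable clusters (NHCs) on a Kähler surface with trivial gauge bundle. There the perturbative 2d gauge anomaly cancels, and the R-symmetry and gravitational anomalies $k_{RR}$ and $k_{\rm grav}$ agree with the 6D prediction. The extension to the other NHCs, the E-string and general SCFTs was left open.

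The 6D side of this comparison has since been worked out in general. Anomaly polynomials have been integrated over four-manifolds for conformal matter [4,5], and for arbitrary theories with flavor backgrounds in the study of topological modular forms [6], which also discusses the reduction of free multiplets. To our knowledge, the general interacting 2d system has not been shown to reproduce these answers, and its sigma model and global anomalies have not been computed.

In this paper we obtain the following results.

1. **Local anomalies.** For every SCFT of [2] and every twisted background, the anomaly polynomial of the DGLSM equals the integrated 6D polynomial plus one explicit term proportional to the tadpole. This is equation (4.4). It holds for any division of the string charge between smooth instantons and pointlike strings.

2. **Global anomalies.** Let the gauge and flavor groups be simply connected, let $H_1(M_4;\mathbb Z)=0$, and let $M_4$ be spin if there are hypermultiplets. When the tadpole vanishes, the gauge and sigma model anomalies cancel exactly, including torsion. This is equation (5.7). One consequence is an integral formula for $\frac12p_1$ of instanton moduli space.

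3. **Existence.** The tadpole has an obstruction in the defect group, which we evaluate for all NHCs. It excludes some $E_7$ compactifications considered in [3]. With trivial flavor bundle, the string charge has the supersymmetric sign for all SCFTs if and only if $\chi+\sigma\ge0$ and $\chi+3\sigma\ge0$.

Our physical inputs are the tensor branch anomaly polynomial [7] and the anomaly of a pointlike string [8,9]. The latter is derived by inflow and has been checked against worldsheet gauge theories. It is not needed when all strings are dissolved into instantons.

Several ideas come from elsewhere. Sigma models on instanton moduli space appear in [10], sigma model anomalies in [11], and their cancellation by a torus fibration in [12]. The shift of the Green–Schwarz source by a string is used in [8,9] and, on $S^5\times S^1$, in [13]. For spin backgrounds, the six-dimensional step in section 5.1 is due to [14,15] (see also [16]).

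Section 2 collects the 6D data, and section 3 sets up the general DGLSM. Local anomalies are treated in section 4, beginning with an example, and global anomalies in section 5. Section 6 gives the constraints on $M_4$, and section 7 concludes. Two appendices contain the bordism and moduli space computations.

## 2 6D SCFTs on a Four-Manifold

### 2.1 Tensor Branch Data

Consider an SCFT of [2] with $T$ tensor multiplets. Its string charge lattice is $\Lambda=\mathbb Z^T$, with pairing $x\cdot x'=A^{IJ}x_Ix'_J$. The matrix $A$ is positive definite, with diagonal entries $n_I$ and non-positive off-diagonal entries. We use it to raise indices.

Each node carries a simple gauge group $G_I$ or is unpaired. Write $G=\prod_I G_I$, and let $F$ be the flavor group. Let $c_I=\frac14{\rm Tr}F_I^2$ be the instanton class, with $c_I=0$ on an unpaired node, and let $c_a$ be the flavor instanton classes. The Green–Schwarz four-form is [7,9]

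$$X=c+Y,\qquad Y^I=y^I c_2(R)+\frac{n_I-2}{4}\,p_1-B^{Ia}c_a .\tag{2.1}$$

Here $y^I=h^\vee_{G_I}$, or $y^I=1$ on an unpaired node, and the $B^{Ia}$ are integers. Abelian flavor factors add terms quadratic in their field strengths, and the derivation in section 4.2 applies to them unchanged.

Let $\mathcal H$ be the quaternionic representation of the hypermultiplets, so that a full hypermultiplet in $\mathbf r$ contributes $\mathbf r\oplus\bar{\mathbf r}$. The anomaly polynomial is

$$I_8=I_{\rm ferm}-T\,\frac{7p_2-p_1^2}{360}+\frac12X\cdot X,\qquad I_{\rm ferm}=\frac12\Big[\hat A\,\big({\rm ch}\,\mathcal H+(T-{\rm ch\,ad})\,{\rm ch}\,R\big)\Big]_8 .\tag{2.2}$$

It is independent of the gauge fields. In particular, the coefficient of $c_Ip_1$ vanishes. This says that the hypermultiplets have total Dynkin index $2m^I$ under $G_I$, where

$$m^I=y^I-3(n_I-2)\tag{2.3}$$

and the adjoint has index $2h^\vee$. An unpaired node has $m^I=4$ if $n_I=1$. If $n_I=2$, it has $m^I=1$ and comes with a hypermultiplet. Thus $m^I\ge0$ in all cases.

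We assign $[\hat A\,{\rm ch}]_4$ to a right-moving complex fermion in two dimensions, which is opposite to the convention of [9]. A stack of strings of charge $Q\in\Lambda$, including its center of mass, then has anomaly [8,9]

$$I_Q=-\frac12(Q\cdot Q)\,e-Q\cdot X,\tag{2.4}$$

where $e$ is the Euler class of its normal bundle.

### 2.2 Twisting

Place the theory on $\Sigma\times M_4$, where $M_4$ is closed, connected and oriented, with Euler characteristic $\chi$ and signature $\sigma$. The twist identifies $R$ with the spinor bundle $S_+$. On a Kähler surface with canonical class $K$, we may also turn on a $U(1)_R$ bundle with first Chern class $\rho$. In the two cases,

$$c_2(R)=-\tfrac12e(TM_4)-\tfrac14p_1(TM_4),\qquad c_2(R)=-\left(\rho+\tfrac12K\right)^2 .\tag{2.5}$$

If $M_4$ is not spin, we require gauge and flavor bundles for which the hypermultiplets are defined. We abbreviate

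$$\chi_h=\frac{\chi+\sigma}{4},\qquad \kappa=\frac{2\chi+3\sigma}{4}=-\int_{M_4}c_2(R).$$

On a Kähler surface, $\chi_h=\chi(\mathcal O)$ and $\kappa=K^2/4$.

## 3 The General DGLSM

As in [3], the DGLSM is the reduction to zero modes at large values of the tensor scalars. We keep its dependence on all the bosonic fields by working over

$$Z=\mathcal B\times\mathcal C\times Z_{\rm bg}.$$

The factor $\mathcal B$ is a component of ${\rm Map}(M_4,BG)$, with instanton numbers $k_I$. It is the homotopy quotient of the space of connections by gauge transformations, so it records both moduli and unbroken gauge groups.

The factor $\mathcal C$ is the space of distinct points $z_i\in M_4$ carrying stacks of charges $Q_i$, with total charge $N=\sum_iQ_i$. Stacks of equal charge are indistinguishable. Coincident strings are covered by choosing a larger $Q_i$.

The factor $Z_{\rm bg}$ parameterizes flavor and $U(1)_R$ backgrounds. An anomaly pulled back from $Z_{\rm bg}$ is an 't Hooft anomaly. Any other dependence on $Z$ is an inconsistency.

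For a degree four class $x$ on $Z\times M_4$, let $x_{[p]}$ denote its Künneth component of degree $p$ along $M_4$.

### 3.1 Fermion Zero Modes

The right-moving minus left-moving real zero modes form the index bundle

$$V={\rm ind}(D\otimes\mathcal H)+{\rm ind}\big(D\otimes R\otimes(T-{\rm ad})\big)\in KO(Z),\tag{3.1}$$

where $D$ is the Dirac operator on $M_4$. The vector multiplet term is the virtual tangent bundle of instanton moduli space. Restricting (3.1) to the trivial connection, $BG\subset\mathcal B$, gives the spectrum used in [3].

### 3.2 Two-Forms and Spacetime Filling Strings

Let $\Delta_i$ be the Poincaré dual of the graph of $z_i$ in $Z\times M_4$. The Bianchi identity is

$$dH=\tilde X,\qquad \tilde X=X+\delta,\qquad\delta=\sum_iQ_i\Delta_i .\tag{3.2}$$

Expanding in harmonic forms on $M_4$ gives three sectors.

Two-forms give $Tb_2^+$ right-moving and $Tb_2^-$ left-moving bosons, whose level matrix is $A$ tensored with the intersection form. By (3.2) they couple to a torus gauge field of curvature $\tilde X_{[2]}$. Their anomaly is half the square of this curvature, plus the gravitational term.

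One-forms give abelian gauge fields with magnetic source $\tilde X_{[1]}$ and electric source $\tilde X_{[3]}$. Their anomaly is the product of the two sources [17]. Together, these first two sectors contribute

$$I_B=-\frac{T\sigma}{24}\,p_1(T\Sigma)+\int_{M_4}\Big(\frac12\tilde X_{[2]}\cdot\tilde X_{[2]}+\tilde X_{[1]}\cdot\tilde X_{[3]}\Big).\tag{3.3}$$

Finally, the two-form along $\Sigma$ is a Lagrange multiplier for the tadpole $\mathcal T=\int_{M_4}\tilde X$. Using (2.1) and $\int p_1=3\sigma$, the condition $\mathcal T=0$ reads

$$A^{IJ}(k+N)_J=b^I,\qquad b^I=6(n_I-2)\chi_h+m^I\kappa+B^{Ia}k_a ,\tag{3.4}$$

where the $k_a$ are the flavor instanton numbers.

The total 2d anomaly polynomial is

$$I_{2d}=\frac12\big[\hat A(T\Sigma)\,{\rm ch}(V\otimes\mathbb C)\big]_4+\sum_iI_{Q_i}+I_B .\tag{3.5}$$

## 4 Local Anomalies

We first evaluate (3.5) in an example where every term can be computed directly in two dimensions. We then treat the general case.

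### 4.1 An Explicit $SU(3)$ Model

Take the $-3$ curve theory on $\mathbb P^1\times\mathbb P^1$. Let $u,v$ generate $H^2$, with $u^2=v^2=0$ and $\int uv=1$, so that $K=-2u-2v$. The tadpole condition is $k+N=2$. In [3] it is solved by two strongly coupled strings.

Instead, turn on 't Hooft flux by using a rank three bundle with $c_1=-u$. Take the Kähler class $u+sv$, with $s$ slightly below $3$. Appendix B shows that there are no solutions with $k<2$, and that the moduli space at $k=2$ is the Grassmannian ${\rm Gr}(2,4)$. The gauge and string sectors are therefore a sigma model with smooth compact target.

Let $S$ be the tautological bundle and $\eta=c_1(S^*)$. The universal bundle $\mathbb E$ satisfies

$${\rm ch}\,\mathbb E={\rm ch}(S^*)\,e^{-v}+e^{-u+2v}.$$

Its instanton class is

$$c=\tfrac16c_1(\mathbb E)^2-{\rm ch}_2(\mathbb E)=2uv+\eta\left(v-\tfrac13u\right)+\left(c_2(S)-\tfrac13\eta^2\right).\tag{4.1}$$

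The right-moving fermions have R-charge $-1$ and take values in $T{\rm Gr}=4S^*-S^*\otimes S$. Omitting $p_1(T\Sigma)$, their anomaly is

$$\big[{\rm ch}(T{\rm Gr})\,e^{-\rho}\big]_4=\eta^2-4\eta\rho+2\rho^2 .\tag{4.2}$$

The sigma model alone is thus inconsistent. The bosons couple to $\tilde X_{[2]}=\eta(v-\frac13u)+2\rho(u+v)$ and contribute

$$\frac32\int_{M_4}\tilde X_{[2]}^2=(\eta+2\rho)(6\rho-\eta)=-\eta^2+4\eta\rho+12\rho^2 .\tag{4.3}$$

The tensor multiplet fermion adds $\frac12\rho^2$. All dependence on the target cancels, and the sum is $\frac{29}{2}\rho^2$. The value $k_{RR}=29$ is the 6D prediction of [3] for $\chi=4$ and $\sigma=0$.

### 4.2 General SCFTs

We now show that for every SCFT and every background,

$$\boxed{\,I_{2d}=\int_{M_4}I_8\;-\;\mathcal T\cdot\tilde X_{[0]}\,}\tag{4.4}$$

By the families index theorem [18], the first term of (3.5) equals $\int_{M_4}I_{\rm ferm}$. We also have $\int_{M_4}p_2=3\sigma\,p_1(T\Sigma)$ and $\int_{M_4}p_1^2=6\sigma\,p_1(T\Sigma)$. The second term of $I_8$ therefore integrates to $-T\sigma\,p_1(T\Sigma)/24$, which is the first term of (3.3).

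For the Green–Schwarz term, we compute $\frac12\int\tilde X\cdot\tilde X$ in two ways. For any class $x$, the integral $\int_{M_4}\Delta_ix$ is the restriction $x(z_i)$. Moreover $\Delta_i(z_i)=e(z_i)$, while $\Delta_j(z_i)=0$ for $j\ne i$ because the points are distinct. Hence

$$\frac12\int_{M_4}\tilde X\cdot\tilde X=\frac12\int_{M_4}X\cdot X+\sum_i\Big(Q_i\cdot X(z_i)+\frac12(Q_i\cdot Q_i)\,e(z_i)\Big)=\frac12\int_{M_4}X\cdot X-\sum_iI_{Q_i}.$$

The Künneth decomposition gives instead

$$\frac12\int_{M_4}\tilde X\cdot\tilde X=\mathcal T\cdot\tilde X_{[0]}+\int_{M_4}\Big(\frac12\tilde X_{[2]}\cdot\tilde X_{[2]}+\tilde X_{[1]}\cdot\tilde X_{[3]}\Big).$$

Equating the two expressions proves (4.4).

Since $I_8$ involves only backgrounds, the condition $\mathcal T=0$ removes every perturbative gauge and sigma model anomaly. All 't Hooft anomalies then match.

There is also a converse. Rationally, $BG$ is a product of Eilenberg–MacLane spaces, so the class $c_{I,[0]}$ of a gauged node is a free generator of $H^*(\mathcal B;\mathbb Q)$. Its coefficient in (4.4) is $-\mathcal T^I$. Anomaly cancellation therefore forces the $I$-th equation of (3.4) at each gauged node.

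### 4.3 Anomaly Coefficients

Write the R-symmetry and gravitational terms of $I_{2d}$ as $\frac12k_{RR}\rho^2-\frac1{24}k_{\rm grav}\,p_1(T\Sigma)$. An instanton of $G_I$ adds $2y^I$ right-moving complex fermions of R-charge $-1$, and $2m^I$ neutral left-moving ones. By (2.3) and (2.4), a unit string makes the same contribution to both coefficients.

With $d_V$ vector multiplets, $d_H$ hypermultiplets and trivial flavor bundle, the 2d count gives

$$\begin{aligned}k_{\rm grav}&=(T-d_V)\chi_h+\Big(T-\frac{d_H}{8}\Big)\sigma+6\sum_I(n_I-2)(k+N)_I,\\ k_{RR}&=(T-d_V)\chi_h+2y^I(k+N)_I+4\kappa\,y^I(A^{-1})_{IJ}\,y^J .\end{aligned}\tag{4.5}$$

The second line applies to Kähler surfaces. Setting $T=1$, $d_H=0$, $k=0$ and $N=2h^\vee\chi_h/n$ recovers the results of [3].

Equation (4.4) contains more information even in that case. For a single stack we have $\mathcal C=M_4$. Integrating (2.4) over this target and using $\mathcal T=0$ gives

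$$\int_{\mathcal C}I_N=-\tfrac12(N\cdot N)(\chi-2).\tag{4.6}$$

For $N\ne0$, this is nonzero on every Kähler surface with $b_1=0$. It comes from normal bundle terms, which were dropped in [3]. It is cancelled by the term $\frac12\int\delta_{[2]}\cdot\delta_{[2]}$ in (3.3), so the chiral bosons must be nontrivially fibered over the string position.

## 5 Global Anomalies

A theory with vanishing anomaly polynomial can still be inconsistent. The space $Z$ can have torsion cohomology, and its fundamental group includes large gauge transformations and permutations of strings. We now refine (4.4) to account for these effects.

Anomalies of 2d spin theories over $Z$ form a group $\mathbb A(Z)$, the Anderson dual of spin bordism in degree four. It fits into the exact sequence [19]

$$0\to{\rm Ext}\big(\Omega_3^{\rm Spin}(Z),\mathbb Z\big)\to\mathbb A(Z)\to{\rm Hom}\big(\Omega_4^{\rm Spin}(Z),\mathbb Z\big)\to0,\tag{5.1}$$

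in which the map to ${\rm Hom}$ is the anomaly polynomial. The same sequence in degrees $7$ and $8$ describes 6D anomalies. Rather than compute $\Omega_3^{\rm Spin}(Z)$, we pull each identity back from a space whose relevant bordism group vanishes.

In this section $G$ and $F$ are products of simply connected simple groups, and we assume one of the following.

- **(a)** $M_4$ is spin. The 6D structure group is ${\rm Spin}\times SU(2)_R$.
- **(b)** There are no hypermultiplets. The 6D structure group is ${\rm Spin}\times_{\mathbb Z_2}SU(2)_R$, and every $m^I$ is $0$ or $4$.

The twisted worldsheet theory of a string couples to $H\times G\times F$, where $H={\rm Spin}(4)$ in case (a) and $H=SO(4)$ in case (b). On a Kähler surface, $H$ is replaced by its unitary subgroup times $U(1)_R$.

### 5.1 Fermions

For $x$ an integral $\Lambda$-valued class of degree four, set

$$q(x)=\tfrac12x\cdot x+x\cdot Y .$$

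We claim that $q(x)$ has integer integral on any closed eight-manifold $W$ of type (a) or (b).

Let ${\rm ad}R$ be the $SO(3)$ R-symmetry bundle, with $p_1({\rm ad}R)=-4c_2(R)$. The bundle $TW\oplus{\rm ad}R$ is spin, so

$$\beta=\tfrac12p_1(TW\oplus{\rm ad}R)-2p_1({\rm ad}R)$$

is an integral class, rationally equal to $\frac12p_1+6c_2(R)$. Its reduction mod $2$ is $w_4(TW\oplus{\rm ad}R)=w_4+w_2^2$, the fourth Wu class of $W$. Hence $\int x_I(x_I+\beta)$ is even.

Now $Y^I=\frac12(n_I-2)\beta+m^Ic_2(R)-B^{Ia}c_a$, and $m^Ic_2(R)$ is integral in both cases. Modulo integral classes,

$$q(x)\equiv\tfrac12\sum_In_I\,x_I(x_I+\beta),$$

which proves the claim.

It follows that there is a 6D anomaly $\mathcal Q(x)$ with polynomial $q(x)$, which depends on the flavor bundle only through the classes $c_a$. We normalize it by $\mathcal Q(0)=0$.

Let $\alpha_{\rm ferm}(P)$ be the anomaly of the 6D fermions in the gauge bundle $P$. Since (2.2) is independent of $P$, the class

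$$\alpha_{\rm ferm}(P)-\alpha_{\rm ferm}({\rm triv})+\mathcal Q(c)$$

has zero polynomial. It also vanishes for trivial $P$. Adding a $G$-bundle does not enlarge the seven-dimensional bordism group (appendix A), so this class is zero.

Taking the product with the twisted $M_4$ turns a 6D anomaly into an element of $\mathbb A(Z)$, and integrates its polynomial over $M_4$. Let $\ell(x)$ be the reduction of $\mathcal Q(x)$. By the real families index theorem [18], the reduction of $\alpha_{\rm ferm}$ is the anomaly $\alpha_V$ of the zero modes (3.1). Therefore

$$\alpha_V=\alpha_0-\ell(c),\tag{5.2}$$

where $\alpha_0$ is pulled back from $Z_{\rm bg}$.

### 5.2 Strings

We next show that the anomaly of the string sector is

$$\alpha_{\rm str}=\ell(c)-\ell(c+\delta).\tag{5.3}$$

The reason is that the two backgrounds on the right differ only near the strings.

Let $\tilde Z\subset Z\times M_4$ be the string locus. It is a finite cover of $Z$ with normal bundle $TM_4$. Represent $\delta$ by a map to $K(\Lambda,4)$ that is constant outside a tubular neighborhood of $\tilde Z$. The difference $\mathcal Q(c+x)-\mathcal Q(c)$ is trivial at $x=0$. Hence $\mathcal Q(c+\delta)-\mathcal Q(c)$ is a class relative to the complement of this neighborhood.

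Reduction on $M_4$ is pullback along the Pontryagin–Thom map $Z_+\to(Z\times M_4)^{-TM_4}$. On a relative class of this kind it factors through the collapse

$$Z_+\to(Z\times M_4)^{-TM_4}\to\tilde Z^{\,TM_4-TM_4}=\tilde Z_+ .$$

The composite is the transfer of the covering. Thus $\ell(c+\delta)-\ell(c)$ is the transfer of a class $\gamma\in\mathbb A(\tilde Z)$.

Near a stack of charge $Q$, the neighborhood is the normal disc bundle and $\delta=QU$, with $U$ the Thom class. All other bundles there are pulled back from $\tilde Z$. So $\gamma$ is pulled back from a universal class on $B(H\times G\times F)$. Since $U^2=eU$, its polynomial is

$$\int_{\mathbb R^4}\Big(\tfrac12(Q\cdot Q)\,U^2+U\,Q\cdot X\Big)=\tfrac12(Q\cdot Q)\,e+Q\cdot X=-I_Q .$$

The anomaly of the worldsheet theory is a class on the same space, with polynomial $I_Q$. This space has $\Omega_3^{\rm Spin}=0$ (appendix A). By (5.1), the worldsheet anomaly is exactly $-\gamma$.

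Finally, given a map $\Sigma\to Z$, the strings live on the induced cover of $\Sigma$. Their total anomaly is therefore the transfer of $-\gamma$, which proves (5.3).

Adding (5.2) and (5.3), we obtain

$$\alpha_V+\alpha_{\rm str}=\alpha_0-\ell(x),\qquad x=c+\delta .\tag{5.4}$$

Fermions and strings thus see the dynamical fields only through the total source $x$. We have not yet used any assumption on $H_1(M_4)$.

### 5.3 Chiral Bosons

Now let $H_1(M_4;\mathbb Z)=0$. The two-forms reduce to chiral bosons with lattice $H^2(M_4;\Lambda)$, coupled to the torus bundle with Chern class $x_{[2]}$. The field-dependent part $\alpha_B$ of their anomaly is the abelian spin Chern–Simons term with polynomial

$$\int_{M_4}\Big(\tfrac12x_{[2]}\cdot x_{[2]}+x_{[2]}\cdot Y_{[2]}\Big).\tag{5.5}$$

The remainder involves only backgrounds. As in six dimensions [15], it includes the non-invertible part present when $\Lambda$ is not unimodular.

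Both $\alpha_B$ and $\ell(x)$ are pulled back from

$$\mathcal K={\rm Map}\big(M_4,K(\Lambda\oplus\mathbb Z^f,4)\big)\times BU(1)_R,$$

where $f$ counts the simple flavor factors. Since $H^1(M_4)=H^3(M_4)=0$ and $H^2(M_4)$ is free, each component of $\mathcal K$ is a product of copies of $K(\mathbb Z,2)$ and $K(\mathbb Z,4)$. It has $\Omega_3^{\rm Spin}=0$, so it suffices to compare polynomials there.

The polynomial of $\ell(x)$ is

$$\int_{M_4}q(x)=\mathcal T\cdot x_{[0]}+(k+N)\cdot Y_{[0]}+\int_{M_4}\Big(\tfrac12x_{[2]}\cdot x_{[2]}+x_{[2]}\cdot Y_{[2]}\Big).\tag{5.6}$$

The first term vanishes on the components with $\mathcal T=0$. The second is an integer combination of $\rho^2$, the $c_{a,[0]}$ and $\frac1{48}p_1(T\Sigma)$, so it is the polynomial of an 't Hooft anomaly. Hence $\ell(x)-\alpha_B$ is pulled back from $Z_{\rm bg}$. Together with (5.4), this gives

$$\boxed{\ \mathcal T=0\quad\Longrightarrow\quad\alpha_V+\alpha_{\rm str}+\alpha_B\ \text{ is pulled back from }Z_{\rm bg}\ }\tag{5.7}$$

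The DGLSM therefore has no gauge or sigma model anomaly over $Z$, either local or global.

### 5.4 Instanton Moduli Spaces

Suppose that the tadpole is cancelled by instantons alone, and hold the backgrounds fixed. Suppose also that $H^2(M_4;\Lambda)$ is an even lattice, so that (5.5) is an integral class. Using the description of $\mathbb A$ in appendix A, equation (5.7) becomes

$$w_1(V)=w_2(V)=0,\qquad\frac{p_1}{2}(V)=-\frac12\int_{M_4}c_{[2]}\cdot c_{[2]}\quad\text{in }H^4(\mathcal B;\mathbb Z).\tag{5.8}$$

This is a statement about index bundles, and it uses no input about strings.

For example, take $G=E_8$, any simply connected $M_4$ with $b_2^+$ odd, and $k=5\chi_h$. Up to a trivial summand, $V$ is the virtual tangent bundle of instanton moduli space. Write $c_{[2]}=\mu_ie^i$, where the $e^i$ are a basis of $H^2(M_4;\mathbb Z)$ with intersection form $d^{ij}$, and the $\mu_i$ are the Donaldson classes. Then

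$$\frac{p_1}{2}(V)=-6\,d^{ij}\mu_i\mu_j .$$

So $V$ admits a string structure after pullback to the torus bundle with Chern classes $\mu_i$. Orientations and spin structures on gauge theory moduli spaces are studied in [20,21]. Equation (5.8) supplies the next structure, which is the one a sigma model needs for the topological Witten genus considered in [6].

## 6 Four-Manifold Constraints

It remains to ask when (3.4) can be solved. We take cases (a) and (b) with trivial flavor bundle, and at first without 't Hooft flux.

### 6.1 Integrality

The vector $b^I$ is integral, because $2\chi_h$ and $4\kappa$ are always integers, and $\kappa$ is an integer when $M_4$ is spin. An integer solution $k+N$ exists precisely when $b$ vanishes in the defect group $\mathbb Z^T/A\mathbb Z^T$ of [22]. Inverting $A$ for the NHCs [23] gives the following table, where a dagger marks theories for which $M_4$ is taken to be spin.

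| NHC | $m^I$ | $k+N$ | Condition |
|---|---|---|---|
| $3$ | $0$ | $2\chi_h$ | none |
| $4$ | $0$ | $3\chi_h$ | $\chi_h\in\mathbb Z$ |
| $5$ | $0$ | $\frac{18}5\chi_h$ | $2\chi_h\in5\mathbb Z$ |
| $6$ | $0$ | $4\chi_h$ | none |
| $7^\dagger$ | $3$ | $\frac17(30\chi_h+3\kappa)$ | $2\chi_h+3\kappa\in7\mathbb Z$ |
| $8$ | $0$ | $\frac92\chi_h$ | $\chi_h\in2\mathbb Z$ |
| $12$ | $0$ | $5\chi_h$ | $\chi_h\in\mathbb Z$ |
| $3,2^\dagger$ | $1,2$ | $\frac15(12\chi_h+4\kappa,\ 6\chi_h+7\kappa)$ | $2\chi_h+4\kappa\in5\mathbb Z$ |
| $3,2,2^\dagger$ | $1,2,1$ | $\frac17(18\chi_h+8\kappa,\ 12\chi_h+17\kappa,\ 6\chi_h+12\kappa)$ | $2\chi_h+4\kappa\in7\mathbb Z$ |
| $2,3,2^\dagger$ | $2,2,2$ | $(\frac32\chi_h+2\kappa,\ 3\chi_h+2\kappa,\ \frac32\chi_h+2\kappa)$ | $\chi_h\in2\mathbb Z$ |

For the $-8$ curve with $\chi_h$ odd, a half-integral number of strings was found in [3] and attributed to half-hypermultiplets. By (4.4), however, the $E_7$ anomaly has coefficient $36\chi_h-8(k+N)\equiv4 \pmod 8$. No configuration of dynamical strings and $E_7$ instantons cancels it. The missing charge is that of a surface defect, namely the order two element of $\mathbb Z_8$.

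One can instead turn on 't Hooft flux, which makes instanton numbers fractional [24]. The minuscule coweight of $E_7$ has norm $3/2$, so a flux with integral lift $w$ gives $k\equiv-\frac34w^2 \pmod 1$. For odd $\chi_h$ we need $w^2\equiv2 \pmod 4$. This is possible on $\mathbb P^1\times\mathbb P^1$ but not on $\mathbb P^2$.

On K3 the answer is uniform across all SCFTs. There $b^I=12(n_I-2)$, and $n_I-2$ is the degree of the canonical class of the F-theory base on the $I$-th curve. The obstruction is therefore twelve times that canonical class, viewed in the defect group.

### 6.2 Positivity

Supersymmetric instantons and strings have $(k+N)_I\ge0$. Using (2.3), we can rewrite $b$ as

$$8b^I=m^I(\chi+3\sigma)+3(y^I+n_I-2)(\chi+\sigma).\tag{6.1}$$

Both coefficients are non-negative. So are the entries of $A^{-1}$, since $A$ is positive definite with non-positive off-diagonal entries. Hence $k+N\ge0$ for every SCFT whenever

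$$\chi+3\sigma\ge0\qquad\text{and}\qquad\chi+\sigma\ge0 .\tag{6.2}$$

Both inequalities are also necessary. The rank one E-string has $N=\frac12(\chi+3\sigma)$, and the $-12$ curve has $k+N=\frac54(\chi+\sigma)$.

On a Kähler surface, (6.2) reads $c_1^2\ge c_2$ and $\chi(\mathcal O)\ge0$. Only the second condition is visible in the theories of [3]. K3 satisfies the second but violates the first, and the E-string on it would need $N=-12$.

## 7 Conclusions

We have shown that the DGLSM reproduces the anomaly polynomial of any 6D SCFT in [2] on a four-manifold, and that a single condition, the vanishing of the tadpole, removes its local anomalies. Under the hypotheses of section 5, the same condition removes its global anomalies.

These are results about anomalies. They do not prove the dynamical proposal of [3] that the origin of the tensor branch lies at finite distance. Likewise, reading off $c_R=3k_{RR}$ from (4.5) requires that $U(1)_R$ be the infrared R-symmetry, which can fail [6].

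Several extensions remain open. The global analysis should be extended to 't Hooft flux and, in its last step, to $H_1(M_4)\ne0$. We have also treated each division of the charge into instantons and stacks separately, and an elliptic genus would require gluing these strata. The Grassmannian model has only one stratum, so it is a natural place to attempt that computation.

## A Bordism Groups

**Degree three.** Let $Z'$ be simply connected with $\pi_3(Z')=0$, and suppose that squaring is injective on $H^2(Z';\mathbb Z_2)$. We claim that $\Omega_3^{\rm Spin}(Z')=0$.

The Hurewicz theorem gives $H_3(Z';\mathbb Z)=0$. The only remaining term of total degree three in the Atiyah–Hirzebruch spectral sequence is $H_2(Z';\mathbb Z_2)$. The differential into it from $H_4(Z';\mathbb Z)$ is reduction mod $2$ followed by the dual of $Sq^2$ [25]. The reduction is onto because $H_3=0$, and the dual of $Sq^2$ is onto by hypothesis. This proves the claim.

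The hypotheses hold for $BU(1)$, $BU(2)$, $BSO(4)$ and all 3-connected spaces, and they are preserved by products. This covers $B(H\times G\times F)$ and the components of $\mathcal K$.

**Degree seven.** In case (a), $\Omega_7^{\rm Spin}$ vanishes for the classifying space of any product of simply connected simple compact groups [26]. We apply this to $G\times F\times SU(2)_R$.

In case (b), the map $B({\rm Spin}\times_{\mathbb Z_2}SU(2))\to BSO$ has the 3-connected fiber $BSU(2)$. The bordism coefficients in degrees $0$ to $3$ are therefore $\mathbb Z,0,0,0$. Since $BG$ and $BF$ are 3-connected, the degree seven bordism of the pair $(BG\times BF,BF)$ is a subquotient of $\bigoplus_IH_7(BG_I;\mathbb Z)$.

The groups that occur are $SU(3)$, ${\rm Spin}(8)$, $F_4$ and $E_{6,7,8}$. For each of them, $H^7(BG_I;\mathbb Z_p)=0$ when $p$ is odd, and $H^7(BG_I;\mathbb Z_2)$ lies in the image of $Sq^1$ [27]. Classes in that image vanish on integral cycles. Thus ${\rm Hom}(H_7(BG_I;\mathbb Z),\mathbb Z_p)=0$ for all primes $p$, and $H_7(BG_I;\mathbb Z)=0$.

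**The group $\mathbb A$.** Modulo pure gravitational anomalies, the spectral sequence filters $\mathbb A(\mathcal B)$ by subgroups of $H^1(\mathcal B;\mathbb Z_2)$ and $H^2(\mathcal B;\mathbb Z_2)$, and by $H^4(\mathcal B;\mathbb Z)$. The last group injects, because the only possible incoming differential factors through $Sq^2$ on $H^1$, which is zero. For fermions valued in $V$, the successive obstructions are the usual $w_1(V)$, $w_2(V)$ and $\frac{p_1}2(V)$. This converts (5.7) into (5.8).

## B The $SU(3)$ Moduli Space

On $\mathbb P^1\times\mathbb P^1$, let $L=\mathcal O(-v)$ and $L'=\mathcal O(-u+2v)$. With respect to $u+sv$ their degrees are $-1$ and $2-s$, which agree at $s=3$. There are no nonzero maps between them in either direction, and

$${\rm Ext}^1(L',L)=H^1(\mathcal O(u-3v))=\mathbb C^4 .$$

Each two-plane $S\subset\mathbb C^4$ defines a bundle

$$0\to S^*\otimes L\to E_S\to L'\to0,\tag{B.1}$$

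with $c_1=-u$ and $c_2=2$. These bundles form the family $\mathbb E$ of section 4.1. Since ${\rm Hom}(L,E_S)=S^*$, the bundle $E_S$ determines the sequence (B.1), and hence the plane $S$.

**Stability.** At $s=3$, each $E_S$ is slope semistable. Slopes are linear in $s$, so a saturated subsheaf that destabilizes for some $s\in[2,3)$ also does so at $s=2$. By Grothendieck's lemma [28], such subsheaves have only finitely many first Chern classes. For $s$ close enough to $3$, a destabilizing subsheaf must therefore have the same slope as $E_S$ at $s=3$.

If this subsheaf has rank one, it is a line bundle with a nonzero map to $L$ or $L'$, and so equals one of them. The bundle $L$ does not destabilize for $s<3$, and $L'$ would split (B.1).

If it has rank two, the same argument applied to the double dual of the quotient gives a nonzero map $E_S\to L$. This would split the pushout of (B.1) along a nonzero vector of $S$. But that pushout has the vector itself as its extension class, so it does not split. Hence every $E_S$ is stable for $s$ slightly below $3$.

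**Completeness.** Choose such an $s$ to be rational and generic. Since $c_1$ is not divisible by three, there are no strictly semistable sheaves. Since $K$ has negative degree, the moduli space of stable sheaves with $c_2=k$ is smooth of dimension $6k-8$ [28]. In particular, it is empty for $k<2$.

Walter's theorem [29] states that a nonempty moduli space of semistable sheaves of rank at least two on a ruled surface is irreducible, provided that $K$ plus the fiber class has negative degree. This condition holds here. For $k=2$, the map $S\mapsto E_S$ is then an injective morphism from ${\rm Gr}(2,4)$ to a smooth irreducible fourfold, so it is an isomorphism. All the sheaves are locally free, and by Donaldson's correspondence [30] this space is the instanton moduli space.

## References

[1] A. Gadde, S. Gukov and P. Putrov, "Fivebranes and 4-manifolds," arXiv:1306.4320.

[2] J. J. Heckman, D. R. Morrison and C. Vafa, "On the Classification of 6D SCFTs and Generalized ADE Orbifolds," arXiv:1312.5746; J. J. Heckman, D. R. Morrison, T. Rudelius and C. Vafa, "Atomic Classification of 6D SCFTs," arXiv:1502.05405.

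[3] F. Apruzzi, F. Hassler, J. J. Heckman and I. V. Melnikov, "From 6D SCFTs to Dynamic GLSMs," arXiv:1610.00718.

[4] F. Apruzzi, J. J. Heckman, D. R. Morrison and L. Tizzano, "4D Gauge Theories with Conformal Matter II," arXiv:1803.00582.

[5] J. Chen, Z. Chen, W. Cui and B. Haghighat, "MSW-type compactifications of 6d (1,0) SCFTs on 4-manifolds," arXiv:2211.06943.

[6] S. Gukov, D. Pei, P. Putrov and C. Vafa, "4-manifolds and topological modular forms," arXiv:1811.07884.

[7] K. Ohmori, H. Shimizu, Y. Tachikawa and K. Yonekura, "Anomaly polynomial of general 6d SCFTs," arXiv:1408.5572.

[8] H.-C. Kim, S. Kim and J. Park, "6d strings from new chiral gauge theories," arXiv:1608.03919.

[9] H. Shimizu and Y. Tachikawa, "Anomaly of strings of 6d $\mathcal N=(1,0)$ theories," arXiv:1608.05894.

[10] R. Dijkgraaf, "Instanton Strings and HyperKähler Geometry," hep-th/9810210.

[11] G. Moore and P. Nelson, "The aetiology of sigma model anomalies," Commun. Math. Phys. 100 (1985) 83.

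[12] A. Adams, M. Ernebjerg and J. M. Lapan, "Linear models for flux vacua," hep-th/0611084.

[13] H.-C. Kim and S. S. Razamat, "Six-dimensional Superconformal Indices from Self-dual Strings," arXiv:2612.37267.

[14] S. Monnier and G. W. Moore, "Remarks on the Green-Schwarz terms of six-dimensional supergravity theories," arXiv:1808.01334.

[15] Y. Lee and Y. Tachikawa, "Some comments on 6d global gauge anomalies," arXiv:2012.11622.

[16] J. Davighi and N. Lohitsiri, "Omega vs. pi, and 6d anomaly cancellation," arXiv:2012.11693.

[17] D. S. Freed, "Dirac charge quantization and generalized differential cohomology," hep-th/0011220.

[18] M. F. Atiyah and I. M. Singer, "The index of elliptic operators IV, V," Ann. Math. 93 (1971) 119, 139.

[19] D. S. Freed and M. J. Hopkins, "Reflection positivity and invertible topological phases," arXiv:1604.06527.

[20] S. K. Donaldson, "The orientation of Yang-Mills moduli spaces and 4-manifold topology," J. Diff. Geom. 26 (1987) 397.

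[21] D. Joyce and M. Upmeier, "On spin structures and orientations for gauge-theoretic moduli spaces," arXiv:1908.03524.

[22] M. Del Zotto, J. J. Heckman, D. S. Park and T. Rudelius, "On the Defect Group of a 6D SCFT," arXiv:1503.04806.

[23] D. R. Morrison and W. Taylor, "Classifying bases for 6D F-theory models," arXiv:1201.1943.

[24] F. Apruzzi, M. Dierigl and L. Lin, "The fate of discrete 1-form symmetries in 6d," arXiv:2008.09117.

[25] P. Teichner, "On the signature of four-manifolds with universal covering spin," Math. Ann. 295 (1993) 745.

[26] Y. Tachikawa, appendix to K. Becker, E. Sezgin and D. Tennyson, "Global anomalies in 6D gauged supergravities," arXiv:2507.22127.

[27] M. Mimura and H. Toda, *Topology of Lie Groups, I and II*, American Mathematical Society, 1991.

[28] D. Huybrechts and M. Lehn, *The Geometry of Moduli Spaces of Sheaves*, 2nd ed., Cambridge University Press, 2010.

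[29] C. Walter, "Irreducibility of moduli spaces of semi-stable sheaves on ruled surfaces," in *Algebraic Geometry (Catania 1993/Barcelona 1994)*, Dekker, 1998.

[30] S. K. Donaldson, "Anti self-dual Yang-Mills connections over complex algebraic surfaces and stable vector bundles," Proc. London Math. Soc. 50 (1985) 1.
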